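\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Conb}{\mathbf{Con}}

\begin{document}

\title[Varieties whose finitely generated members are free]
{An elementary classification of the varieties whose finitely
generated members are free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{08B20 (08A30, 08B05)}

\begin{abstract}
We give a short proof, from first principles, of the theorem of
Kearnes, Kiss and Szendrei that sets, pointed sets, vector spaces and
affine spaces account for all nontrivial varieties in which every
finitely generated algebra is free. Freeness is used only once, to
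bound the length of chains of congruences.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question raised on MathOverflow \cite{campion}:
in which varieties is every finitely generated algebra free? The
varieties in which \emph{all} algebras are free had been determined by
Givant \cite{givant}. Kearnes, Kiss and Szendrei \cite{kks} showed that
the weaker hypothesis leads to the same list.

\begin{thm}[\cite{kks}]\label{main}
Let $\V$ be a nontrivial variety in which every finitely generated
algebra is free. Up to definitional equivalence, $\V$ consists of
\begin{itemize}
\item all sets,
\item all pointed sets,
\item all vector spaces over some division ring, or
\item all affine spaces over some division ring.
\end{itemize}
\end{thm}

The simplest earlier proof known to us is the one in \cite{kks}. It
passes to a minimal subvariety, identifies that subvariety, and then
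shows that it is all of $\V$. When there are no constants it relies on
the classification of minimal idempotent varieties \cite{kearnes}. When
there are constants it relies on the commutator and on theorems about
Maltsev conditions and strongly abelian congruences from
\cite{kearnes-kiss}. The general theory of minimal abelian varieties
was taken further in \cite{kks2}. Varieties with only free members are
also the subject of Woolf's thesis \cite{woolf}, whose arguments we
have not seen.

Our proof needs none of this theory, and quotes no theorem. We first
show that a proper quotient of a finitely generated free algebra has
smaller rank, which bounds the heights of the congruence lattices. In
the presence of a constant $0$, this bound forces every term to be
determined by the unary terms $t(0,\ldots,x,\ldots,0)$, so identities
can be checked one variable at a time. If some nonzero term satisfies
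$t(x,\ldots,x)=0$, we construct a Maltsev term and obtain vector
spaces. Otherwise we obtain pointed sets. The bound survives the
addition of a new constant, so varieties without constants require no
separate classification.

Several ingredients are borrowed. Lemma~\ref{height} adapts the
classical proof that a surjective endomorphism of a Noetherian module
is injective. The simplicity of the $1$-generated free algebra, and its
use in showing that the ring is a division ring, are in \cite{kks};
Case~2 of Theorem~\ref{pointed} is related to their use of
``Property~P''. The relation $\rho$ in Lemma~\ref{maltsev} comes from
Hagemann and Mitschke \cite{hagemann-mitschke}. That their terms yield
a Maltsev term in an abelian setting is known in greater generality
\cite{lipparini,kearnes-szendrei}; here a single substitution suffices.
The recovery of a ring from unary terms is in the tradition of
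Cs\'ak\'any \cite{csakany}.

The last section records what else the proof shows: the bound on
heights by itself characterizes the varieties on the list.

\section{Chains of congruences and coefficients of terms}

Algebras are nonempty, and a \emph{constant} is a $0$-ary function
symbol. We identify two terms if they are equal throughout the variety
under discussion. Thus the $n$-ary terms of $\V$ are the elements of
the free algebra $\m F_{\V}(n)=\m F_{\V}(x_1,\ldots,x_n)$. Two
varieties are \emph{definitionally equivalent} if their clones are
isomorphic, that is, if their $n$-ary terms ($n\geq 0$) correspond
bijectively in a way that respects variables and substitution. The
terms of left vector spaces are the linear forms, and those of affine
spaces are the linear forms whose coefficients sum to $1$.

A lattice has \emph{height at most $n$} if none of its chains has more
than $n+1$ elements. The least and largest congruences of $\m A$ are
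written $0_{\m A}$ and $1_{\m A}$.

\begin{lm}\label{height}
Let $\V$ be a nontrivial variety in which every finitely generated
algebra is free.
\begin{enumerate}
\item If $\V$ has a constant, then $\Conb(\m F_{\V}(n))$ has height at
most $n$ for all $n\geq0$.
\item If $\V$ has no constant, then $\Conb(\m F_{\V}(n+1))$ has height
at most $n$ for all $n\geq0$.
\end{enumerate}
\end{lm}

\begin{proof}
We first show that a surjective endomorphism $e$ of
$\m F=\m F_{\V}(n)$ is injective. Let $\theta$ be the union of the
congruences $\ker e\subseteq\ker e^2\subseteq\cdots$. The algebra
$\m F/\theta$ is finitely generated, hence free. Choosing a preimage of
each of its free generators, we get a homomorphism
$\sigma\colon\m F/\theta\to\m F$ that is right inverse to the natural
map $\nu$. Put $r=\sigma\nu$. Then $\nu r=\nu$, so
$(r(x_i),x_i)\in\theta$ for each of the finitely many generators $x_i$.
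For large $k$ the endomorphisms $e^kr$ and $e^k$ therefore agree on the
generators, and so are equal. Hence
\[
\ker e^{k+1}\subseteq\theta\subseteq\ker r\subseteq\ker e^k.
\]
Since $e^k$ is surjective, it follows that $e$ is injective.

Consequently, if there is a surjective, noninjective homomorphism
$\m F_{\V}(n)\to\m F_{\V}(m)$, then $m<n$. Otherwise we could follow it
by a surjection $\m F_{\V}(m)\to\m F_{\V}(n)$ and contradict the
previous paragraph.

Now let $0_{\m F}=\theta_0<\theta_1<\cdots<\theta_h$ be congruences of
$\m F$. Each $\m F/\theta_i$ is free, say of rank $m_i$, where we take
$m_0=n$. We have just shown that $n=m_0>m_1>\cdots>m_h$, so $h\leq n$.
If there is no constant, then $m_h\geq1$, so $h\leq n-1$.
\end{proof}

From here on we use only the conclusions of this lemma.

\begin{df}
A variety $\W$ is \emph{short} if it is nontrivial, has a constant $0$,
and $\Conb(\m F_{\W}(n))$ has height at most $n$ for all $n\geq0$.
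\end{df}

Let $\W$ be short. The case $n=0$ says that $\m F_{\W}(0)$ has one
element, so $t(0,\ldots,0)=0$ for every term $t$. Write
$\m M=\m F_{\W}(x)$. Its universe $M$, the set of unary terms, is a
monoid under the composition $ab=a(b(x))$, with identity element $1=x$
and zero element $0\neq1$. For a term $t(x_1,\ldots,x_n)$ we call
\[
t_i=t(0,\ldots,0,x,0,\ldots,0)\in M
\qquad\text{($x$ in the $i$th place)}
\]
the \emph{coefficient} of $x_i$ in $t$.

\begin{lm}\label{coeff}
The following hold in a short variety $\W$.
\begin{enumerate}
\item Two $n$-ary terms with the same coefficients are equal.
\item $\m M$ is simple. If $a,b\in M$ are nonzero, then $ab\neq0$.
\item Let $s(x,y)$ and $t(x,y)$ be distinct terms with
$s(x,x)=t(x,x)$. Every congruence of\/ $\m F_{\W}(x,y)$ that contains
$(s,t)$ contains $(x,y)$.
\end{enumerate}
\end{lm}

\begin{proof}
[Item (1)] Each map $t\mapsto t_i$ is a homomorphism
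$\m F_{\W}(n)\to\m M$. For $0\leq k\leq n$, let $\theta_k$ be the
congruence that relates two terms when their first $k$ coefficients
agree. The pair $(x_k,0)$ lies in $\theta_{k-1}$ but not in $\theta_k$,
so $\theta_0>\theta_1>\cdots>\theta_n$. This chain cannot be
lengthened, so $\theta_n$ is equality.

\medskip

[Item (2)] $\m M$ is nontrivial and $\Conb(\m M)$ has height at most
$1$, so $\m M$ is simple. If $b\neq0$, then the endomorphism
$a\mapsto ab$ of $\m M$ separates $1$ from $0$. It is therefore
injective, and only $0$ is mapped to $0$.

\medskip

[Item (3)] Let $\m F=\m F_{\W}(x,y)$, and let $\gamma$ be the kernel of
the homomorphism $\m F\to\m M$ with $x,y\mapsto x$. It contains $(s,t)$
and $(x,y)$, but not $(x,0)$. If a congruence $\theta$ contained
$(s,t)$ but not $(x,y)$, then
$0_{\m F}<\theta\cap\gamma<\gamma<1_{\m F}$ would be a chain with four
elements.
\end{proof}

Recall that a \emph{Maltsev term} is a term $m$ with $m(x,y,y)=x$ and
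$m(x,x,y)=y$.

\begin{lm}\label{maltsev}
If a short variety $\W$ has a term $t\neq0$ with $t(x,\ldots,x)=0$,
then it has a Maltsev term.
\end{lm}

\begin{proof}
By Lemma~\ref{coeff}~(1) some coefficient of $t$ is nonzero, say $t_1$.
Then $u(x,y)=t(x,y,\ldots,y)$ satisfies $u\neq0$ and $u(x,x)=0$.

Let $\rho$ be the subalgebra of $\m F_{\W}(x,y)^2$ generated by
$(x,x)$, $(y,x)$ and $(y,y)$:
\[
\rho=\bigl\{\bigl(p(x,y,y),\,p(x,x,y)\bigr)\mid
p(x,y,z)\text{ is a term}\bigr\}.
\]
This is a reflexive compatible relation, so the transitive closure of
$\rho\cap\rho^{-1}$ is a congruence. The choices $p=u(x,y)$ and
$p=u(y,z)$ show that $(u,0)$ and $(0,u)$ both lie in $\rho$. By
Lemma~\ref{coeff}~(3), our congruence contains $(x,y)$. In particular,
a finite sequence of $\rho$-steps leads from $x$ to $y$.

Call a binary term $f$ \emph{good} if there is a term $d$ such that
\[
d(x,y,y)=x\qquad\text{and}\qquad d(x,x,y)=f(x,y).
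\]
The term $x$ is good, as $d(x,y,z)=x$ shows, and we must prove that $y$
is good. The following claim therefore completes the proof.

\begin{clm}
If $f$ is good and $(f,g)\in\rho$, then $g$ is good.
\end{clm}

\noindent{\it Proof of Claim.}
Let $d$ witness that $f$ is good. We first check that
\begin{equation}\label{swap}
d(d(x,y,z),v,w)=d(d(x,v,z),y,w).
\end{equation}
The two sides coincide when $y=v=0$, so they have the same coefficients
of $x$, $z$ and $w$. Since $d(x,0,0)=x$, the coefficients of $y$ and
$v$ on either side all equal $d_2$. So \eqref{swap} holds by
Lemma~\ref{coeff}~(1).

Choose $p$ with $p(x,y,y)=f$ and $p(x,x,y)=g$, and put
\[
q(x,y,z)=d(p(x,y,z),y,x).
\]
Then $q(x,x,y)=d(g,x,x)=g$, and by \eqref{swap},
\[
q(x,y,y)=d(d(x,x,y),y,x)=d(d(x,y,y),x,x)=x.
\]
Thus $q$ witnesses that $g$ is good.
\end{proof}

\section{The classification}

By Lemma~\ref{height}, Theorem~\ref{main} follows from
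Theorem~\ref{pointed} below if $\V$ has a constant, and from
Theorem~\ref{unpointed} if it has none.

\subsection{Varieties with constants}

\begin{thm}\label{pointed}
A short variety $\W$ is definitionally equivalent to the variety of
vector spaces over some division ring or to the variety of pointed
sets.
\end{thm}

\begin{proof}
{\bf Case 1.} \emph{Some term $t\neq0$ satisfies $t(x,\ldots,x)=0$.}

Lemma~\ref{maltsev} provides a Maltsev term $m$. Put $x+y=m(x,0,y)$, so
that $x+0=x=0+x$. In each of the following equations the two sides have
the same coefficients, so each is an identity of $\W$:
\begin{gather}
x+y=y+x,\qquad (x+y)+z=x+(y+z),\notag\\
a(x+y)=ax+ay\qquad(a\in M),\notag\\
s(x_1,\ldots,x_n)=s_1x_1+\cdots+s_nx_n
\qquad(s\text{ any term}).\label{linear}
\end{gather}
Applying \eqref{linear} to $m$ gives $0=m(x,x,0)=x+m_2x$, so additive
inverses exist. The identities $(a+b)x=ax+bx$, $(ab)x=a(bx)$ and $1x=x$
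hold by the definition of the operations on $M$. Evaluated in $\m M$,
these identities say that $M$ is a ring. Evaluated in any member of
$\W$, they say that it is a left $M$-module.

By \eqref{linear}, the cosets of any left ideal of $M$ are the classes
of a congruence of $\m M$. As $\m M$ is simple, $M$ is a division ring.
Every term is a linear form over $M$ by \eqref{linear}, and different
linear forms give terms with different coefficients. So the clone of
$\W$ is that of vector spaces over $M$.

\medskip

{\bf Case 2.} \emph{The identity $t(x,\ldots,x)=0$ holds only for
$t=0$.}

Let $t$ be a term and let $a_1,\ldots,a_n\in M$. The term
$t(a_1x_1,\ldots,a_nx_n)$ has coefficients $t_ia_i$, and identifying
its variables produces the element $t(a_1,\ldots,a_n)$ of $M$. By the
case hypothesis and Lemma~\ref{coeff}~(1) and~(2),
\begin{align*}
t(a_1,\ldots,a_n)=0
&\iff t(a_1x_1,\ldots,a_nx_n)=0\\
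&\iff\text{for each $i$, either $t_i=0$ or $a_i=0$.}
\end{align*}
The last condition depends only on which of the $a_i$ are zero. Hence
$\{0\}$ and $M\setminus\{0\}$ are the classes of a congruence of
$\m M$, and simplicity gives $M=\{0,1\}$.

Suppose that some term has two coefficients equal to $1$. Setting its
other variables to $0$ yields a term $s(x,y)$ with $s(x,0)=x$ and
$s(0,y)=y$. Then $s$ is neither $x$ nor $0$. By the case hypothesis
$s(x,x)\neq0$, so $s(x,x)=x$. Now the kernel of the homomorphism
$x\mapsto x$, $y\mapsto0$ contains $(s,x)$ but not $(x,y)$, contrary to
Lemma~\ref{coeff}~(3).

So every term has the same coefficients as a variable or as $0$, and
hence equals a variable or $0$. These terms are distinct because $\W$
is nontrivial, so the clone of $\W$ is that of pointed sets.
\end{proof}

\subsection{Varieties without constants}

A term $t$ is \emph{idempotent} if $t(x,\ldots,x)=x$.

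\begin{thm}\label{unpointed}
Let $\V$ be a nontrivial variety without constants such that
$\Conb(\m F_{\V}(n+1))$ has height at most $n$ for all $n\geq0$. Then
$\V$ is definitionally equivalent to the variety of affine spaces over
some division ring or to the variety of sets.
\end{thm}

\begin{proof}
Add a constant $0$ to the language, but no new identities, and call the
resulting variety $\W$. Its members are the members of $\V$ with an
arbitrary element named $0$. Thus $\m F_{\W}(x_1,\ldots,x_n)$ is
$\m F_{\V}(x_1,\ldots,x_n,y)$ with $y$ named $0$. Naming an element
does not change the congruences, so $\W$ is short.

We claim that the clone of $\V$ is the clone of idempotent terms of
$\W$. Distinct terms of $\V$ remain distinct in $\W$, and they are
idempotent because $\m F_{\V}(1)$ has only one element. Conversely,
write an idempotent term of $\W$ as $s=t(x_1,\ldots,x_n,0)$, where $t$
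is a term of $\V$. We have $t(x,\ldots,x,0)=x$, and $0$ may name any
element, so $t(x,\ldots,x,y)=x$. Setting $x=0$ shows that the last
coefficient of $t$ is $0$. By Lemma~\ref{coeff}~(1),
\[
t(x_1,\ldots,x_n,y)=t(x_1,\ldots,x_n,0)=s.
\]
Hence $s=t(x_1,\ldots,x_n,x_1)$ is a term of $\V$, as claimed.

Now apply Theorem~\ref{pointed} to $\W$. The idempotent terms of vector
spaces are the linear forms whose coefficients sum to $1$, and the
idempotent terms of pointed sets are the variables.
\end{proof}

\section{Discussion}

Only Lemma~\ref{height} used the assumption that finitely generated
algebras are free. The argument therefore adds a condition on
congruence lattices to the characterizations in \cite{givant} and
\cite{kks}.

\begin{thm}
For a nontrivial variety $\V$, the following are equivalent.
\begin{enumerate}
\item Every algebra in $\V$ is free.
\item Every finitely generated algebra in $\V$ is free.
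\item For all $n\geq0$, the lattice $\Conb(\m F_{\V}(n+\varepsilon))$
has height at most $n$, where $\varepsilon=0$ if $\V$ has a constant
and $\varepsilon=1$ otherwise.
\item $\V$ is definitionally equivalent to one of the varieties listed
in Theorem~\ref{main}.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial, $(2)\Rightarrow(3)$ is
Lemma~\ref{height}, and $(3)\Rightarrow(4)$ is Theorems~\ref{pointed}
and~\ref{unpointed}. For $(4)\Rightarrow(1)$, a set is free over
itself, a pointed set over its nonzero elements, and a vector space or
affine space over any basis or affine basis.
\end{proof}

No finite number of the bounds in (3) would suffice, as the
semiprojection examples in Section~4 of \cite{kks} show. For each $N$
they include a variety without constants that is not on the list,
although for $1\leq k\leq N$ its free algebra of rank $k$ is a
$k$-element set whose operations are projections. The congruence
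lattice of such an algebra has height $k-1$.

\end{document}
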